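\documentstyle[12pt]{article}

\begin{document}
\title{A SHORT PROOF OF GELCA'S THEOREM ON FREDHOLM PAIRS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gelca proved that if $T$ is a Fredholm operator of nonzero index on a
Hilbert space, then no compact perturbation of $(T,0)$ is an invertible
commuting pair. We derive this in a few lines from the Cayley--Hamilton
theorem. The same idea extends his result on n-tuples of Banach space
operators from finite rank perturbations to compact ones.
\end{abstract}

\begin{center}
{\bf INTRODUCTION}
\end{center}
\bigskip

For a single Fredholm operator, the index is the only obstruction to
reaching an invertible operator by a compact perturbation. Curto [2] asked
whether this is also so for commuting pairs. Gelca [3] showed that it is
not: when $T$ is Fredholm and ${\rm ind}\,T\neq 0$, the pair $(T,0)$ has
index zero, yet none of its commuting compact perturbations is invertible.

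The proof in [3] studies the compressions of a compact operator $K$,
commuting with a Fredholm operator $A$, to the spaces
$\ker A^{n+1}\ominus\ker A^n$. The dimensions of these spaces are shown to
stabilize, and a block matrix computation makes the compressions eventually
similar to one another. They are proved invertible by means of Taylor's
spectral mapping theorem [9] and the long exact sequence in Koszul
cohomology. A spectral radius estimate then contradicts compactness. The
sequel [4], which treats more general n-tuples, follows the same plan. We
know of no other proof in the literature. Related results on ascent and
commuting perturbations can be found in [5] and [6].

In the first section we prove Gelca's theorem without any of these steps.
We keep his spaces $\ker A^{n+1}\ominus\ker A^n$, but need only one unit
vector $e_n$ from each; this way of using compactness along a chain of
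kernels goes back to Riesz [7]. What we add is the observation that the
characteristic polynomial $p$ of $K|\ker A$ satisfies
$\langle p(K)e_n,e_n\rangle=0$ for all $n$. Letting $n\rightarrow\infty$
gives $p(0)=0$, and the theorem follows.

The second section is not needed for the first. There we apply the same
polynomial to n-tuples on a Banach space, and obtain the other theorem of
[3] with compact operators in place of finite rank ones.
\bigskip

\begin{center}
{\bf 1. PAIRS ON A HILBERT SPACE}
\end{center}
\bigskip

Throughout this section, operators are bounded and act on a complex Hilbert
space $\cal H$. A commuting pair $(A,B)$ is invertible, in the sense of
Taylor [8], when the complex
\begin{equation}
0\rightarrow{\cal H}\stackrel{d_0}{\longrightarrow}{\cal H}\oplus{\cal H}
\stackrel{d_1}{\longrightarrow}{\cal H}\rightarrow 0,
\end{equation}
with $d_0x=(Ax,Bx)$ and $d_1(x,y)=Ay-Bx$, is exact. In that case $d_0$ and
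$d_1^*$ are injective, that is,
\begin{equation}
\ker A\cap\ker B=(0)\quad\mbox{and}\quad\ker A^*\cap\ker B^*=(0).
\end{equation}
About the index ${\rm ind}\,A=\dim\ker A-\dim\ker A^*$ of a Fredholm
operator, we use that it is additive on products and unchanged by compact
perturbations.
\medskip

{\bf Lemma 1.1.} If a compact operator $K$ commutes with a Fredholm
operator $A$ of positive index, then $\ker A\cap\ker K\neq(0)$.

{\bf Proof.} We have
$\dim\ker A^n\geq{\rm ind}\,A^n=n\cdot{\rm ind}\,A\rightarrow\infty$.
Hence every inclusion $\ker A^n\subset\ker A^{n+1}$ is strict, since one
equality would force all the later ones. Choose unit vectors
$e_n\in\ker A^{n+1}\ominus\ker A^n$. They are orthonormal and $K$ is
compact, so $\|Ke_n\|\rightarrow 0$.

The finite dimensional space $\ker A$ is invariant under $K$. Let
$p(z)=p(0)+q(z)z$ be the characteristic polynomial of $K|\ker A$. By the
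Cayley--Hamilton theorem $p(K)$ vanishes on $\ker A$, which contains
$A^ne_n$. Therefore
\[
A^np(K)e_n=p(K)A^ne_n=0 .
\]
Thus $p(K)e_n$ lies in $\ker A^n$, which is orthogonal to $e_n$, and
\[
0=\langle p(K)e_n,e_n\rangle=p(0)+\langle q(K)Ke_n,e_n\rangle
\longrightarrow p(0).
\]
So $p(0)=0$, which means that $0$ is an eigenvalue of $K|\ker A$.
\medskip

{\bf Theorem 1.1} (Gelca [3, Theorem 2.1]){\bf .} Suppose that $T$ is
Fredholm and ${\rm ind}\,T\neq 0$. Then $(T+K_1,K_2)$ is not an invertible
commuting pair for any compact operators $K_1$ and $K_2$.

{\bf Proof.} The operator $A=T+K_1$ is Fredholm of nonzero index. Assume
that it commutes with $K_2$. Lemma 1.1 applies to $A$ and $K_2$ if the index
is positive, and to $A^*$ and $K_2^*$ if it is negative. In either case (2)
fails for the pair $(A,K_2)$.
\medskip

The cohomology spaces of (1) for the pair $(T,0)$ are $\ker T$,
${\rm coker}\,T\oplus\ker T$ and ${\rm coker}\,T$. The alternating sum of
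their dimensions, which is the index of the pair, is zero. So the theorem
answers Curto's question. It also gives the characterization stated in [3].
\medskip

{\bf Corollary 1.1.} For an arbitrary operator $T$ the following are
equivalent:

(a) some compact perturbation of $(T,T)$ is an invertible commuting pair;

(b) $T$ is Fredholm of index zero;

(c) some compact perturbation of $T$ is invertible.

{\bf Proof.} That (b) implies (c) is classical. If $A$ is invertible, then
(1) is exact for the pair $(A,A)$, so (c) implies (a).

Assume (a). Let $(A,B)$ be the perturbed pair, so that $K=B-A$ is compact.
The change of variables $(x,y)\mapsto(x,y-x)$ in the middle of (1) turns the
complex of $(A,B)$ into that of $(A,K)$. Hence $(A,K)$ is an invertible
commuting pair. For this pair $d_1$ is onto, and $d_0$ is injective with
closed range $\ker d_1$. It follows that $d_0^*d_0=A^*A+K^*K$ and
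$d_1d_1^*=AA^*+KK^*$ are invertible. Thus $A$ is left and right invertible
modulo the compact operators, so $A$ and $T$ are Fredholm. Theorem 1.1 now
gives ${\rm ind}\,T=0$.
\bigskip

\begin{center}
{\bf 2. n-TUPLES ON A BANACH SPACE}
\end{center}
\bigskip

Now let $S=(S_1,\ldots,S_n)$, $n\geq 1$, be a commuting tuple of bounded
operators on a complex Banach space $\cal X$. Write $\Lambda^j$ for the
$j$-th exterior power of ${\bf C}^n$, and $E_i$ for exterior multiplication
by the $i$-th basis vector. The Koszul complex of $S$ consists of the spaces
${\cal X}\otimes\Lambda^j$ with the differential $D=\sum_iS_i\otimes E_i$.
We denote its cohomology by $H(S)=\bigoplus_jH^j(S)$. The tuple is
invertible when $H(S)=0$. It is Fredholm when $\dim H(S)<\infty$, and then
${\rm ind}\,S=\sum_j(-1)^j\dim H^j(S)$.

An operator $B$ commuting with all the $S_i$ induces an operator $\hat B$ on
$H(S)$, and $B\mapsto\hat B$ is a unital algebra homomorphism. We have
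$\hat S_i=0$, because
$S_i\otimes 1=D(1\otimes E_i^*)+(1\otimes E_i^*)D$. We quote three results.
\smallskip

(i) (Taylor [8]) If the commuting (n+1)-tuple $(S,B)$ is invertible, then
$\hat B$ is bijective.

(ii) (Ambrozie [1]) If two commuting n-tuples differ by compact operators
and one of them is Fredholm, then so is the other, and their indices agree.

(iii) (Riesz [7]) If $B$ is a nonzero scalar plus a compact operator, then
${\cal X}=\ker B^m\oplus B^m{\cal X}$ for some $m\geq 1$, where $\ker B^m$
is finite dimensional, $B^m{\cal X}$ is closed, and $B$ restricts to an
invertible operator on $B^m{\cal X}$.
\smallskip

Splitting off a finite dimensional summand, as we do next, is a standard
device in the theory of Browder operators and tuples (compare [6]).
\medskip

{\bf Lemma 2.1.} Let $S$ be a Fredholm commuting n-tuple, and let $K$ be a
compact operator commuting with all the $S_i$. If $\hat K$ is injective,
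then ${\rm ind}\,S=0$.

{\bf Proof.} We may assume $H(S)\neq 0$. Let $p$ be the characteristic
polynomial of $\hat K$, and put $B=p(K)$. Then $\hat B=p(\hat K)=0$. Since
$p(0)\neq 0$, we can apply (iii) to $B$. The summands ${\cal F}=\ker B^m$
and ${\cal Y}=B^m{\cal X}$ are invariant under $B$ and the $S_i$. Hence
$H(S)=H(S|{\cal F})\oplus H(S|{\cal Y})$, and $\hat B$ respects this
decomposition.

On $H(S|{\cal Y})$ the operator $\hat B$ is zero. It is also invertible
there, with inverse induced by $(B|{\cal Y})^{-1}$. So $H(S|{\cal Y})=0$.
The Euler characteristic of a finite dimensional complex is the alternating
sum of the dimensions of its terms, and therefore
\[
{\rm ind}\,S={\rm ind}\,(S|{\cal F})
=\sum_{j=0}^n(-1)^j{n\choose j}\dim{\cal F}=0 .
\]

{\bf Theorem 2.1.} Suppose that $T=(T_1,\ldots,T_n)$ is a Fredholm commuting
n-tuple on $\cal X$ with ${\rm ind}\,T\neq 0$, and that $f$ is a polynomial
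in $n$ variables with $f(0)=0$. Then no compact perturbation of
$(T_1,\ldots,T_n,f(T))$ is an invertible commuting (n+1)-tuple.

{\bf Proof.} Let $(S_1,\ldots,S_n,B)$ be such a perturbation, and put
$S=(S_1,\ldots,S_n)$. By (ii), $S$ is Fredholm of nonzero index. The
operator $K=B-f(S)$ commutes with the $S_i$, and it is compact because
$B-f(T)$ and $f(T)-f(S)$ are. Since $\hat S_i=0$ and $f(0)=0$, we have
$\hat K=\hat B$, which is bijective by (i). This contradicts Lemma 2.1.
\medskip

For finite rank perturbations, Theorem 2.1 is [3, Theorem 1.1]. For $n=1$
and $f=0$ it gives a second proof of Theorem 1.1 above, valid on every
Banach space. In [4], Gelca treats the triple $(T_{z_1},T_{z_2},0)$ on the
Hardy space of the bidisk, and leaves open whether the index of a subtuple
is an obstruction in general. Taking $f=0$ shows that it is one for all
tuples of the form $(T_1,\ldots,T_n,0)$.
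\bigskip

{\bf Bibliography}

[1] Ambrozie, C.-G., {\em The Euler characteristic is stable under compact
perturbations}, Proc. Amer. Math. Soc. 124 (1996), 2041--2050;

[2] Curto, R., {\em Problems in multivariable operator theory}, Contemp.
Math. 120 (1991), 15--17;

[3] Gelca, R., {\em Compact perturbations of Fredholm n-tuples}, Proc. Amer.
Math. Soc. 122 (1994), 195--198, arXiv:funct-an/9604005;

[4] Gelca, R., {\em Compact perturbations of Fredholm n-tuples, II},
arXiv:funct-an/9604007;

[5] Grabiner, S., {\em Ascent, descent and compact perturbations}, Proc.
Amer. Math. Soc. 71 (1978), 79--80;

[6] Kordula, V., M\"uller, V., Rako\v{c}evi\'c, V., {\em On the semi-Browder
spectrum}, Studia Math. 123 (1997), 1--13;

[7] Riesz, F., {\em \"Uber lineare Funktionalgleichungen}, Acta Math. 41
(1918), 71--98;

[8] Taylor, J. L., {\em A joint spectrum for several commuting operators},
J. Funct. Anal. 6 (1970), 172--191;

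[9] Taylor, J. L., {\em The analytic functional calculus for several
commuting operators}, Acta Math. 125 (1970), 1--38.

\end{document}
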